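\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\s}{\mathrm s}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Singular spectrum of power-decaying perturbations]{The singular spectrum of power-decaying perturbations of Jacobi and CMV matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B36, 42C05, 34L40, 47B80}

\begin{document}

\begin{abstract}
A perturbation of size $O(n^{-\gamma})$, $1/2<\gamma<1$, preserves the absolutely continuous spectrum of a periodic Jacobi matrix but can embed singular spectrum in it. We prove that the largest possible dimension of the singular part of the spectral measure is exactly $2(1-\gamma)$, and that Remling's bound for Schr\"odinger operators is attained. For mean-square decay of free Jacobi and CMV matrices, we characterize the singular parts that occur by their packing dimension. We also determine the spectral type of decaying random perturbations with an arbitrary bounded distribution, including the Bernoulli distribution.
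\end{abstract}

\maketitle

\section{Introduction}

Let $H_0$ be a half-line Schr\"odinger operator or Jacobi matrix with absolutely continuous spectrum, and let $V$ be a perturbation with
\begin{equation}\label{decay}
|V(x)|\le C(1+x)^{-\gamma}.
\end{equation}
For the free Schr\"odinger operator, it is known which spectral types $H_0+V$ can have. If $\gamma\ge1$ there is no singular continuous spectrum \cite{Kis05}, and if $\gamma\le1/2$ the absolutely continuous spectrum can disappear \cite{Sim82,DSS85,KLS98}. For $1/2<\gamma<1$ the absolutely continuous spectrum survives \cite{CK98,Rem98,DK99}, also when $H_0$ is periodic \cite{Kil02}, but singular spectrum can be embedded in it. Dense point spectrum was constructed in \cite{Nab86,Sim97}; see \cite{CLL26} for recent work on embedded eigenvalues. Embedded singular continuous spectrum was constructed by Denisov \cite{Den03} for $V\in L^2$ and by Kiselev \cite{Kis05} under \eqref{decay}.

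The next question is how large the embedded singular spectrum can be. Remling \cite{Rem00a} proved that the singular part of the spectral measure is carried by a set of Hausdorff dimension at most $2(1-\gamma)$; see also \cite{CK01}. He did so by estimating the set of energies at which WKB asymptotics fail, and that set can have dimension $2(1-\gamma)$ \cite{Rem00b,KR01}. This does not produce a spectral measure of the same dimension, because the subordinate solutions at those energies would have to obey one common boundary condition. Denisov and Kupin \cite{DKu05} obtained measures of the corresponding dimension with \eqref{decay} replaced by a weighted $L^2$ condition. To our knowledge, it has remained open whether the dimension $2(1-\gamma)$ can occur under \eqref{decay}; see the survey \cite{DKi07} for a discussion.

We show that it does occur, and that packing dimension is the notion which governs the problem. Our main tool is the generalized Pr\"ufer transformation of Kiselev--Remling--Simon \cite{KRS99}, in the form given for Jacobi matrices by Lukic--Ong \cite{LO16}. The latter paper bounds the dimension of the singular spectrum for oscillatory perturbations of periodic matrices and excludes singular spectrum for random $\ell^2$ perturbations. Here we treat perturbations with no oscillatory structure, and random perturbations outside $\ell^2$.

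\subsection{The Jacobi recursion}
Let $\cJ$ be a Jacobi matrix on $\ell^2(\mathbb N)$ with $q$-periodic coefficients $a_n>0$, $b_n\in\R$. Let $\tilde\cJ$ have coefficients $\tilde a_n=a_n+a_n'>0$ and $\tilde b_n=b_n+b_n'$, where $a_n',b_n'\to0$, and put $\tilde a_0=a_0=a_q$. We denote by $u=u(\cdot,E)$ the solution of
\begin{equation}\label{eq}
\tilde a_nu(n+1)+\tilde b_nu(n)+\tilde a_{n-1}u(n-1)=Eu(n),\qquad n\ge1,
\end{equation}
with $u(0)=0$, $u(1)=1$. The spectral measures of $\cJ$ and $\tilde\cJ$ for the vector $\delta_1$ are $\mu_0$ and $\mu$, and $\mu_\s$ is the singular part of $\mu$.

Let $\Delta$ be the discriminant of $\cJ$ and $\cB=\{E:|\Delta(E)|<2\}$. The essential spectrum of $\tilde\cJ$ is $\overline\cB$, so outside $\cB$ the measure $\mu$ is carried by a countable set. For $E\in\cB$ there is a unique Floquet solution $\varphi$ of the unperturbed recursion with
\[
\varphi(n+q)=e^{i\vartheta}\varphi(n),\qquad \varphi(0)>0,\qquad a_n\im\bigl(\overline{\varphi(n)}\varphi(n+1)\bigr)=1 .
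\]
Here $2\cos\vartheta=\Delta(E)$. Both $\varphi$ and $\vartheta$ are real analytic in $E$, and $\vartheta'\ne0$. The Pr\"ufer variable and the Pr\"ufer amplitude are
\begin{equation}\label{Z}
Z_n=a_n\overline{\varphi(n)}\,u(n+1)-\tilde a_n\overline{\varphi(n+1)}\,u(n),\qquad R_n=|Z_n|.
\end{equation}
Locally uniformly on $\cB$, $R_n^2$ is comparable to $u(n)^2+u(n+1)^2$.

For a measure $\nu$, we write $\dim_H\nu$ and $\dim_P\nu$ for the infimum of the Hausdorff, respectively packing, dimensions of Borel sets carrying $\nu$. Recall that a set has packing dimension at most $d$ if and only if, for every $\eps>0$, it is a countable union of sets of upper box dimension at most $d+\eps$. We always have $\dim_H\nu\le\dim_P\nu$.

\subsection{Power-decaying perturbations}
We first strengthen the upper bound and extend it to periodic backgrounds.

\begin{thm}\label{Tupper}
If $0<s<1$ and $\sum_{k\ge n}(|a_k'|^2+|b_k'|^2)=O(n^{-s})$, then $\dim_P\mu_\s\le1-s$. In particular, if $|a_n'|+|b_n'|=O(n^{-\gamma})$ with $1/2<\gamma<1$, then $\dim_P\mu_\s\le2(1-\gamma)$.
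\end{thm}

Our main result is that this bound is attained for every periodic background, by a diagonal perturbation.

\begin{thm}\label{Tmain}
Let $1/2<\gamma<1$, $d=2(1-\gamma)$ and $0<\eps<1$. Let $\cE$ be a compact interval on which $0<|\Delta|<2$. There are a perturbation with
\[
a_n'=0,\qquad b_n'=o(n^{-\gamma}),
\]
and a compact set $K\subset\cE$ such that:
\begin{enumerate}[(i)]
\item $\mu(K)\ge(1-\eps)\mu_0(\cE)$;
\item $K$ has upper box dimension at most $d$;
\item $\mu$ gives zero weight to every subset of $K$ of Hausdorff dimension less than $d$.
\end{enumerate}
In particular, $\mu$ is singular continuous on $K$, and $\dim_H\mu_\s=\dim_P\mu_\s=2(1-\gamma)$.
\end{thm}

The construction also applies in the setting of \cite{Rem00a,Kis05}.

\begin{thm}\label{Tcont}
Let $\gamma,d,\eps$ be as above, and let $\cE\subset(0,\infty)$ be a compact interval on which $\sin(2\sqrt E)\neq0$. There are a bounded potential $V(x)=o(x^{-\gamma})$ and a compact set $K\subset\cE$ such that (i)--(iii) hold for the spectral measures $\mu$ of $-d^2/dx^2+V$ and $\mu_0$ of $-d^2/dx^2$ on $(0,\infty)$ with Dirichlet boundary conditions.
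\end{thm}

The idea is the following. A random potential of size $n^{-1/2}$ produces a spectral measure of fractional dimension $d$ \cite{KLS98}, but it decays too slowly. By the time it has reached the site $n$, however, most of the measure sits on a set of energies of length about $n^{d-1}$, and only the frequencies resonant with that set still matter. We discard all the other frequencies. This multiplies the amplitude by $n^{(d-1)/2}$ and leaves $n^{-1+d/2}=n^{-\gamma}$.

As in \cite{Pea78,Kis05}, we follow the measures $dE/(\pi R_n^2)$. We control them by size-biasing, as is done for multiplicative cascades \cite{KP76}. Theorem~\ref{Tupper} is proved in Section~\ref{Supper}, and Theorems~\ref{Tmain} and~\ref{Tcont} in Section~\ref{Smain}.

\subsection{The Szeg\H o recursion and prescribed singular parts}
Square summability of the coefficients puts no restriction on the singular part of the measure inside the essential spectrum. This follows from Szeg\H o's theorem for CMV matrices \cite{Sim05} and from the Killip--Simon theorem for Jacobi matrices \cite{KS03}. The next theorem identifies the restriction imposed by a power rate.

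\begin{thm}\label{Tinverse}
Let $0\le d<1$ and let $\nu$ be a finite singular measure on $\partial\D$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\dim_P\nu\le d$;
\item there is a CMV matrix whose Verblunsky coefficients obey $\sum_{k\ge n}|\alpha_k|^2\le n^{d-1+o(1)}$ and whose spectral measure has singular part mutually absolutely continuous with $\nu$.
\end{enumerate}
The same holds for singular measures on $[-2,2]$ and Jacobi matrices with $\sum_{k\ge n}(|\tilde a_k-1|^2+|\tilde b_k|^2)\le n^{d-1+o(1)}$.
\end{thm}

\begin{remark}
There are measures of Hausdorff dimension $0$ and packing dimension $1$. By Theorem~\ref{Tupper}, none of them can be embedded by a perturbation of size $O(n^{-\gamma})$ with $\gamma>1/2$. We do not determine which individual measures can be embedded under a pointwise bound.
\end{remark}

Theorem~\ref{Tinverse} is proved in Section~\ref{Sinverse}. Like the examples in \cite{DKu05}, ours are obtained by adding a singular measure to a smooth one.

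\subsection{Decaying random perturbations}
The spectral type of the random potential $n^{-\gamma}\xi_n$ with $\gamma\le1/2$ was determined in \cite{Sim82,DSS85,KU88,KLS98}. For a fixed boundary condition, those results rely on regularity of the randomness, which is needed for spectral averaging. Localization for singular distributions is known when the disorder does not decay \cite{CKM87}. Size-biasing removes the regularity assumption in the whole range of decay, including the critical case.

Let $\xi_n$ be bounded i.i.d.\ real random variables with mean $0$ and variance $\sigma^2>0$. For $E\in\cB$ put
\[
\kappa(E)=\frac{\sigma^2}{8q}\sum_{n=1}^q|\varphi(n,E)|^4,\qquad s_n=\sum_{k=1}^nk^{-2\gamma}.
\]
In the free case, $\kappa(E)=\sigma^2/(8-2E^2)$.

\begin{thm}\label{Trandom}
Let $0<\gamma\le1/2$, $a_n'=0$ and $b_n'=n^{-\gamma}\xi_n$. There is a finite nonrandom set $\mathcal R\subset\cB$ such that, almost surely,
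\begin{equation}\label{rate}
\lim_{n\to\infty}\frac{\log R_n(E)}{s_n}=-\kappa(E)\qquad\text{for $\mu$-a.e. }E\in\cB\setminus\mathcal R.
\end{equation}
Moreover:
\begin{enumerate}[(i)]
\item If $\gamma<1/2$, then $\tilde\cJ$ almost surely has pure point spectrum. For every compact interval $\cE\subset\cB\setminus\mathcal R$ there are $C,c>0$ with
\[
\EE\sup_{t\in\R}\bigl|\langle\delta_m,e^{-it\tilde\cJ}1_\cE(\tilde\cJ)\delta_n\rangle\bigr|\le Ce^{-c|s_n-s_m|}.
\]
\item If $\gamma=1/2$, then almost surely $\mu$ is pure point on $\{\kappa>1/2\}$. On $\{\kappa<1/2\}\setminus\mathcal R$ it is singular continuous, with local dimension $1-2\kappa(E)$ at $\mu$-a.e.\ $E$.
\end{enumerate}
\end{thm}

Theorem~\ref{Trandom} is proved in Section~\ref{Srandom}.

\section{Pr\"ufer variables and the spectral measure}\label{Sprufer}

From now on, $\cE$ is a compact interval in $\cB$, and estimates are uniform in $E\in\cE$. The definition \eqref{Z} is equivalent to
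\[
\begin{pmatrix}u(n+1)\\ \tilde a_nu(n)\end{pmatrix}=\im\left[Z_n\begin{pmatrix}\varphi(n+1)\\ a_n\varphi(n)\end{pmatrix}\right],
\]
and it makes sense for every real solution of \eqref{eq}. The transfer matrices for these vectors lie in $SL(2,\R)$. Therefore
\[
\begin{pmatrix}Z_n\\ \overline{Z_n}\end{pmatrix}=M_n\begin{pmatrix}Z_{n-1}\\ \overline{Z_{n-1}}\end{pmatrix},\qquad M_n\in SU(1,1).
\]
The matrix $M_n$ is a smooth function of $(E,a_n',b_n')$ and equals $1$ when $a_n'=b_n'=0$. Moving given values $(a',b')$ from the site $n$ to the site $n+q$ replaces $M_n$ by
\begin{equation}\label{cov}
D^{-1}M_nD,\qquad D=\operatorname{diag}(e^{i\vartheta},e^{-i\vartheta}).
\end{equation}
If $a'\equiv0$, then \eqref{eq} gives $Z_n-Z_{n-1}=-b_n'\overline{\varphi(n)}u(n)$. This means, as in \cite{KRS99,LO16}, that
\begin{equation}\label{X}
M_n=1+b_n'X_n,\qquad X_n=\frac i2\begin{pmatrix}|\varphi(n)|^2&-\overline{\varphi(n)}^2\\ \varphi(n)^2&-|\varphi(n)|^2\end{pmatrix}.
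\end{equation}

Suppose that $M\in SU(1,1)$ maps $Z$ to $Z_+=M^{11}Z+M^{12}\overline Z$, and put $r=M^{12}\overline Z/(M^{11}Z)$. Then $|Z|^2/|Z_+|^2=(1-|r|^2)/|1+r|^2$. For $|t|\le1$ and small $r$, this gives
\begin{equation}\label{expand}
\Bigl(\frac{|Z|^2}{|Z_+|^2}\Bigr)^{1+t}=1-2(1+t)\re r+(1+t)(2+t)\re r^2+t(1+t)|r|^2+O(|r|^3).
\end{equation}

Let $\mu_n$ be the spectral measure obtained by setting $a_k'=b_k'=0$ for $k>n$. The first lemma is a version of Carmona's formula \cite{Car83}.

\begin{lemma}\label{Lcar}
On $\cB$ we have $d\mu_n=dE/(\pi R_n^2)$. Moreover, $\mu_n\to\mu$ weakly.
\end{lemma}

\begin{proof}
The Weyl solution $\psi$ of the truncated matrix at $E+i0$ can be normalized by $\psi(n+1)=\overline{\varphi(n+1)}$, $\tilde a_n\psi(n)=a_n\overline{\varphi(n)}$. Constancy of the Wronskians of $u,\psi$ and of $\psi,\bar\psi$ gives $a_0\psi(0)=Z_n$ and $a_0\im(\psi(0)\overline{\psi(1)})=1$. So the Weyl function $-\psi(1)/(a_0\psi(0))$ extends continuously to $\cB$, with imaginary part $R_n^{-2}$. Each moment of $\mu_n$ equals that of $\mu$ for large $n$.
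\end{proof}

The next two lemmas bound dimensions from above and from below.

\begin{lemma}\label{Lcover}
The set $\{E\in\cE:\sum_{k\le n}R_k(E)^2\le\Lambda\}$ can be covered by $C\Lambda$ intervals of length $1/n$. The constant $C$ does not depend on $n$, $\Lambda$ or $b'$.
\end{lemma}

\begin{proof}
Let $E$ lie in this set, and put $z=E+i/n$ and $\psi=(\tilde\cJ-z)^{-1}\delta_1$. Green's identity gives
\[
1=\tilde a_k\bigl(u(k)\psi(k+1)-u(k+1)\psi(k)\bigr)-\frac in\sum_{l=1}^ku(l)\psi(l).
\]
Averaging over $1\le k\le n$ yields $1\le Cn^{-1}\Lambda^{1/2}\|\psi\|$, that is,
\[
\frac1\Lambda\le C\int\frac{d\mu(x)}{1+n^2(x-E)^2}.
\]
Summing over a maximal $1/n$-separated subset shows that it has at most $C\Lambda$ points.
\end{proof}

\begin{lemma}\label{Ldim}
Let $E\in\cB$, $0<d<1$ and $R_n(E)^2=n^{d-1+o(1)}$. Suppose that there are integers $n_0<n_1<\cdots$, of which $n^{o(1)}$ lie below $n$, such that
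\[
\|M_n\cdots M_{n_i+1}\|\le2\qquad\text{for }n_i<n\le n_{i+1}.
\]
Then $\mu((E-\eps,E+\eps))\le\eps^{d-o(1)}$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Let $v$ solve \eqref{eq} with $a_0v(0)=-1$, $v(1)=0$, and let $Z_n'$ be its Pr\"ufer variable. By constancy of the Wronskian, $Z_n'/Z_n=x_n\pm iR_n^{-2}$ with $x_n$ real. The Pr\"ufer variable of $v-x_{n_i}u$ has modulus $1/R_{n_i}$ at $n_i$. For $n_i<n\le n_{i+1}$ its modulus is therefore at most $2/R_{n_i}$, while $R_n\ge R_{n_i}/2$. Hence $|x_n-x_{n_i}|\le4R_{n_i}^{-2}$. Summation gives $|x_n|\le n^{1-d+o(1)}$, and so $|Z_n'|^2\le n^{1-d+o(1)}$. For the $\ell^2$ norms over $[1,L]$ we obtain
\[
\|u\|_L^2=L^{d+o(1)},\qquad\|v\|_L^2\le L^{2-d+o(1)}.
\]
We can thus choose $L=\eps^{-1+o(1)}$ with $2\eps\|u\|_L\|v\|_L\le1$.

We finish as in Jitomirskaya--Last \cite{JL99}. Let $\psi=(\tilde\cJ-E-i\eps)^{-1}\delta_1$ and $m=\psi(1)$, so that $\im m=\eps\|\psi\|^2$. By variation of parameters,
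\[
\|\psi-v-mu\|_L\le2\eps\|u\|_L\|v\|_L\|\psi\|_L\le\|\psi\|_L.
\]
Hence $2\|\psi\|\ge\|v+mu\|_L\ge(\im m)\|u\|_L$. It follows that
\[
\mu((E-\eps,E+\eps))\le2\eps\im m\le8\|u\|_L^{-2}.\qedhere
\]
\end{proof}

We also need to linearize a product whose partial sums behave like a random walk. The argument is the dyadic one behind Young's inequality \cite{You36}; compare \cite{CK98}. Dyadic intervals are the sets $(l2^p,(l+1)2^p]\cap\Z$.

\begin{lemma}\label{Lprod}
Let $T=2^k$, $k\ge1$, and let $M_m,Y_m$, $1\le m\le T$, be $2\times2$ matrices. Put $S_I=\sum_{m\in I}Y_m$. Assume that
\[
\|M_m-1-Y_m\|\le C_1\eta^2/T,\qquad \|S_I\|\le\eta\sqrt{|I|/T}
\]
for all $m$ and all dyadic $I\subset(0,T]$. If $k\eta$ is small enough, depending only on $C_1$, then
\[
\|M_T\cdots M_1-1-S_{(0,T]}\|\le Ck\eta^2,\qquad\max_m\|M_m\cdots M_1\|\le2 .
\]
\end{lemma}

\begin{proof}
Write the ordered product over $I$ as $M_I=1+S_I+Q_I$. If $I_-$ and $I_+$ are the left and right halves of $I$, then
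\[
Q_I=Q_{I_+}M_{I_-}+(1+S_{I_+})Q_{I_-}+S_{I_+}S_{I_-}.
\]
Let $x_p=2^{k-p}\max_{|I|=2^p}\|Q_I\|$, so that $x_0\le C_1\eta^2$. As long as $x_p\le\eta$, the identity gives
\[
x_{p+1}\le(1+2\eta2^{(p-k)/2})x_p+\eta^2.
\]
By induction, $x_p\le C(p+1)\eta^2\le\eta$ for all $p\le k$. This proves the first claim, and it shows that $\|M_I\|\le1+2\eta\sqrt{|I|/T}$. The second claim follows, since $(0,m]$ is a union of dyadic intervals of distinct lengths.
\end{proof}

We will verify the hypothesis on $S_I$ through the following standard fact. Let $T\le2^j$. Suppose that for every $f\in\mathbb C^T$, the sum $\sum_mv_mf_m$ is a sum of independent centered variables whose sup norms have square sum at most $C\lambda^2\|f\|^2$. Then for large $j$, outside an event of probability $e^{-cj^2}$,
\begin{equation}\label{hoef}
\sup_{\theta\in\R}\Bigl|\sum_{m\in I}v_me^{im\theta}\Bigr|\le j\lambda\sqrt{|I|}\qquad\text{for all dyadic }I\subset(0,T].
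\end{equation}
Indeed, by Bernstein's inequality for trigonometric polynomials, the supremum is at most twice the maximum over a grid of $O(T)$ points. Hoeffding's inequality applies to each of the resulting $O(T^2)$ sums.

\section{The dimension bound for periodic Jacobi matrices}\label{Supper}

In this section we prove Theorem~\ref{Tupper}. Put $e_0=1$, $e_k=|a_k'|+|b_k'|$ for $k\ge1$, and
\[
\hat e_n=\Bigl(\sum_{k\ge0}\frac{e_k^2}{(1+|k-n|)^2}\Bigr)^{1/2}.
\]
The hypothesis implies $\sum_{k\ge n}\hat e_k^2\le Cn^{-s}$. By the Cauchy--Schwarz inequality on dyadic ranges, $\sum_{k\le n}\hat e_k\le Cn^{(1-s)/2}$.

Let $G(k,l;z)$ be the Green function of a bounded Jacobi matrix, and let $0<y=|\im z|\le1$. Commuting the resolvent with the position operator gives $|G(k,l;z)|\le Cy^{-2}(1+|k-l|)^{-1}$. The resolvent identity then has the following consequence. If the coefficients of two Jacobi matrices on the same interval differ by $O(e_k)$ at each site $k\ge0$ and agree elsewhere, then their Green functions obey
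\begin{equation}\label{green}
|G(k,l;z)-G'(k,l;z)|\le C\hat e_ny^{-3},\qquad k,l\in\{n,n+1\}.
\end{equation}
We also recall that $f\in C^4$ supported in $\cE$ has an extension $\tilde f$, supported in a small fixed complex neighborhood of $\cE$, with $|\bar\partial\tilde f|\le C\|f\|_{C^4}y^3$.

\begin{lemma}\label{Losc}
Let $\zeta_n=\overline{Z_n\varphi(n+1)}/(Z_n\varphi(n+1))$. If $f\in C^4$ is supported in $\cE$, then
\[
\Bigl|\int f\zeta_n\,dE\Bigr|\le C\hat e_n\|f\|_{C^4}.
\]
\end{lemma}

\begin{proof}
Let $g$ and $g_0$ be the $(n,n)$ Green functions of $\tilde\cJ$ restricted to $[1,n]$ and of the periodic matrix restricted to $(-\infty,n]$. Then
\[
g(E)=-\frac{u(n)}{\tilde a_nu(n+1)},\qquad g_0(E+i0)=-\frac{\varphi(n)}{a_n\varphi(n+1)}.
\]
The function $g_0$ continues analytically across $\cE$. Put $g_0^*(z)=\overline{g_0(\bar z)}$ for this continuation. By \eqref{Z},
\[
\zeta_n=\frac{\tilde a_n^2g-a_n^2g_0}{\tilde a_n^2g-a_n^2g_0^*}.
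\]
Near $\cE$ in the upper half-plane, $\im g>0$ and $\im g_0^*\le-c$, uniformly in $n$. So $\zeta_n$ extends there as a bounded analytic function, continuous up to $\cE$.

The restriction to $[1,n]$ is a direct summand of a matrix on $(-\infty,n]$ in which the coupling $a_0$ has been removed. Thus \eqref{green} applies and gives $|\zeta_n(z)|\le C\hat e_ny^{-3}$. The claim follows from Stokes' formula for $\tilde f\zeta_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tupper}]
Fix a smooth $\chi\ge0$ supported in $\cE$. We compare the total mass of $\chi R_n^2\,d\mu$ with the mass of its absolutely continuous part.

By \eqref{Z}, $\chi R_n^2=\sum_{k,l\in\{n,n+1\}}f_{kl}\,u(k)u(l)$, where the functions $f_{kl}$ are bounded in $C^4$ uniformly in $n$. Hence
\[
\int\chi R_n^2\,d\mu=\sum_{k,l}\langle\delta_k,f_{kl}(\tilde\cJ)\delta_l\rangle.
\]
The same formula holds for $\mu_n$ and the truncated matrix. By \eqref{green}, the Helffer--Sj\"ostrand formula and Lemma~\ref{Lcar},
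\begin{equation}\label{total}
\pi\int\chi R_n^2\,d\mu=\int\chi\,dE+O(\hat e_n).
\end{equation}

Since $|M^{11}|^2=1+|M^{12}|^2$ on $SU(1,1)$, we have
\[
\log\frac{R_{k+1}^2}{R_k^2}=2\re(c_k\zeta_k)+O(e_{k+1}^2),\qquad c_k=M_{k+1}^{12}\frac{\varphi(k+1)}{\overline{\varphi(k+1)}}.
\]
By \eqref{cov}, $c_k$ is a smooth function of $(E,a_{k+1}',b_{k+1}')$ which otherwise depends only on $k$ modulo $q$. So $\|c_k\|_{C^4(\cE)}\le Ce_{k+1}$. Lemma~\ref{Losc} now gives, for $m>n$,
\[
\int\chi\log\frac{R_n^2}{R_m^2}\,dE\ge-C\sum_{k\ge n}(e_{k+1}\hat e_k+e_{k+1}^2)\ge-Cn^{-s}.
\]
We let $m\to\infty$ as in \cite{DK99,KS03}. The measures $\pi\chi R_n^2\,d\mu_m$ converge weakly to $\pi\chi R_n^2\,d\mu$, and the entropy relative to $\chi\,dE$ is weakly upper semicontinuous \cite[Section 5]{KS03}. Therefore $\int\chi\log(\pi R_n^2\mu')\,dE\ge-Cn^{-s}$, where $\mu'$ is the density of the absolutely continuous part. Since $x\ge1+\log x$,
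\[
\pi\int\chi R_n^2\mu'\,dE\ge\int\chi\,dE-Cn^{-s}.
\]
Subtracting this from \eqref{total} and summing, we obtain
\[
\int\chi\sum_{k\le n}R_k^2\,d\mu_\s\le C\sum_{k\le n}(\hat e_k+k^{-s})\le Cn^{1-s}.
\]
Apply the Borel--Cantelli lemma along $n=2^j$. For $\mu_\s$-a.e.\ $E$ with $\chi(E)>0$, we get $\sum_{k\le2^j}R_k(E)^2\le j^22^{j(1-s)}$ for all large $j$. By Lemma~\ref{Lcover}, the set of $E\in\cE$ for which this holds for all $j\ge j_0$ has upper box dimension at most $1-s$. A countable union over $j_0$ and $\chi$ completes the proof.
\end{proof}

\section{Perturbations with singular spectrum of maximal dimension}\label{Smain}

Let $\gamma,d,\cE$ be as in Theorem~\ref{Tmain}. We perturb only the sites divisible by $q$, and write $w_m=b_{qm}'$. By \eqref{X},
\begin{equation}\label{Xq}
X_{qm}=i\varrho(E)\begin{pmatrix}1&-e^{-2im\vartheta}\\ e^{2im\vartheta}&-1\end{pmatrix},\qquad\varrho(E)=\tfrac12\varphi(0)^2.
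\end{equation}
Since $0<|\Delta|<2$ on $\cE$, we have $e^{4i\vartheta}\ne1$ there. So the equation $\cos\theta(E)=\cos2\vartheta(E)$ defines a diffeomorphism $\theta$ of $\cE$ onto a compact subinterval of $(0,\pi)$. Fix a positive Lipschitz function $g$ on $[0,\pi]$ with $g(\theta(E))=1/\varrho(E)$.

For large $j$, let $L_j$ be the power of two in $[j^{12},2j^{12})$, and put
\[
T_j=\frac{2^{j-1}}{L_j},\qquad \tau_j=\frac{(1-d)\log2+j^{-1/4}}{L_j}\le\frac1{L_j}.
\]
We divide $(2^j,2^{j+1}]$ into $L_j$ intervals of length $2T_j$, called \emph{blocks of level $j$}. The next lemma provides a perturbation on one block. On a prescribed set of energies it acts like white noise, and it is small if that set is small.

\begin{lemma}\label{Lblock}
Let $j$ be large and let $B$ be a block of level $j$. Let $A\subset\cE$ be covered by $N$ intervals of length $2^{-j}$. There is a random sequence $(w_m)_{m\in B}$, taking finitely many values, with the following properties.
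\begin{enumerate}[(a)]
\item $|w_m|\le\min(1,Cj^82^{-j}\sqrt N)$.
\item For $E\in\cE$, the product of the matrices $M_{qm}$ over any initial segment of $B$ has norm at most $2$.
\item Let $E\in A$, $|t|\le1$ and $Z\neq0$. If $Z_+$ is the image of $Z$ under the product over $B$, then
\[
\EE\Bigl(\frac{|Z|^2}{|Z_+|^2}\Bigr)^{1+t}=1+t(1+t)\tau_j+O(j^{-14}).
\]
\end{enumerate}
The constants and the threshold for $j$ depend only on $\cJ$, $\cE$ and $\gamma$.
\end{lemma}

\begin{proof}
Write $T=T_j$ and $\tau=\tau_j$. Let $\Phi$ be the set of $\phi\in\frac{2\pi}T\Z\cap(0,\pi)$ within distance $j^2/T$ of $\theta(A)$. Then $\#\Phi\le Cj^2N$. With independent random signs $\xi_\phi,\xi_\phi'$, put
\[
v_m=\frac{\sqrt{2\tau}}T\sum_{\phi\in\Phi}g(\phi)\bigl(\xi_\phi\cos m\phi+\xi_\phi'\sin m\phi\bigr),\qquad1\le m\le T.
\]
The vectors $\sqrt{2/T}\cos m\phi$ and $\sqrt{2/T}\sin m\phi$ are orthonormal in $\R^T$. By Bessel's inequality, \eqref{hoef} applies with $\lambda=\sqrt{\tau/T}$. Hoeffding's inequality also gives
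\[
\max_m|v_m|\le\frac{j\sqrt{\tau\,\#\Phi}}T\le Cj^82^{-j}\sqrt N
\]
outside an event of probability $e^{-cj^2}$. On the two exceptional events we replace $v$ by $0$.

Let $B=(m_0,m_0+2T]$, and let $h$ be uniform on $\{0,\dots,T-1\}$ and independent of the signs. Put $w_{m_0+h+m}=v_m$ for $1\le m\le T$, and $w=0$ on the rest of $B$. Then (a) holds; the bound $|w_m|\le1$ comes from \eqref{hoef} with $|I|=1$.

By \eqref{Xq} and \eqref{hoef}, Lemma~\ref{Lprod} applies with $\eta=Cj\sqrt\tau\le Cj^{-5}$. This proves (b). It also shows that the product $M$ over $B$ obeys
\begin{equation}\label{M12}
|M^{12}|^2=\varrho(E)^2\Bigl|\sum_{m=1}^Tv_me^{im\theta(E)}\Bigr|^2+O(j\eta^3),\qquad|M^{12}|\le C\eta.
\end{equation}

Let $F(x)=T^{-2}|\sum_{m=1}^Te^{imx}|^2$. Before the modification of $v$,
\[
\EE\Bigl|\sum_{m=1}^Tv_me^{im\theta}\Bigr|^2=\tau\sum_{\phi\in\Phi}g(\phi)^2\bigl(F(\theta-\phi)+F(\theta+\phi)\bigr).
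\]
The numbers $F(\theta-\phi)$ sum to $1$ over all $\phi\in\frac{2\pi}T\Z$ modulo $2\pi$. Those with $\phi$ farther than $j^2/T$ from $\theta$ contribute $O(j^{-2})$. So for $E\in A$ and $\theta=\theta(E)$, the right side is $\tau\varrho(E)^{-2}(1+O(j^{-2}))$. The modification of $v$ changes this by $O(2^{Cj}e^{-cj^2})$. Hence the quantity $r$ of \eqref{expand} obeys
\[
\EE|r|^2=\tau+O(j^{-14}),\qquad|r|^3=O(j^{-15}).
\]
Finally, by \eqref{cov}, the shift $h$ multiplies $r$ by $e^{-2ih\vartheta}$. Since $e^{2i\vartheta}$ and $e^{4i\vartheta}$ stay away from $1$ on $\cE$, averaging in $h$ gives $\EE r=O(1/T)$ and $\EE r^2=O(1/T)$. Now (c) follows from \eqref{expand}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
\emph{Step 1: the construction.} Fix a large $j_0$ and put $w_m=0$ for $m\le2^{j_0}$. Enumerate the blocks of levels $j\ge j_0$ from left to right as $B_0,B_1,\dots$. Let $j(i)$ be the level of $B_i$, and let $(n_i,n_{i+1}]$ be the corresponding range of sites $n=qm$. Put
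\[
\beta_i=\sum_{l<i}\tau_{j(l)},\qquad x_i(E)=\log\frac{R_{n_i}(E)^2}{R_0(E)^2}+\beta_i.
\]
Note that $R_{n_0}=R_0$, so $x_0=0$.

We define $w$ and a decreasing sequence of compact sets $A_i$ inductively, starting from $A_0=\cE$. Given $w$ on the earlier blocks, choose $w$ on $B_i$ at random by Lemma~\ref{Lblock}, with $A=A_i$ and the least possible $N$. Then put
\[
A_{i+1}=\{E\in A_i:|x_{i+1}(E)|\le j(i)^{2/3}\}.
\]
Let $K=\bigcap_iA_i$.

\emph{Step 2: decay of the perturbation.} In this step constants may depend on $j_0$. With $j=j(i)$, the definition of $\tau_j$ gives
\begin{equation}\label{beta}
\beta_i=(1-d)j\log2+\tfrac43j^{3/4}+O(1).
\end{equation}
Let $E\in A_i$. By Lemma~\ref{Lblock}(b), $R_n^2\le Ce^{-\beta_l+j^{2/3}}$ for $n_l<n\le n_{l+1}$ and $l<i$. Since $d>0$, it follows that
\[
\sum_{n\le n_i}R_n(E)^2\le Ce^{j^{2/3}}\sum_{k\le j}2^{kd}e^{-k^{3/4}}\le C2^{jd}e^{-j^{3/4}/2}.
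\]
By Lemma~\ref{Lcover}, $A_i$ is covered by
\begin{equation}\label{count}
N\le C2^{jd}e^{-j^{3/4}/2}
\end{equation}
intervals of length $2^{-j}$. Since $1-d/2=\gamma$, Lemma~\ref{Lblock}(a) gives
\[
|w_m|\le Cj^8e^{-j^{3/4}/4}\,2^{-j\gamma},\qquad m\in B_i.
\]
So $b_n'=o(n^{-\gamma})$ for every outcome of the construction. The bound \eqref{count} also proves (ii).

\emph{Step 3: the mass of $K$.} Fix $E\in\cE$. The set $A_i$ is determined by the blocks before $B_i$, so we can apply Lemma~\ref{Lblock}(c) conditionally on those blocks. The errors add up to
\[
\sum_{j\ge j_0}L_j\,O(j^{-14})=O(1/j_0).
\]
For large $j_0$ and $|t|\le1$, iteration therefore gives
\[
\EE\Bigl[1_{A_i}(E)\Bigl(\frac{R_0^2}{R_{n_{i+1}}^2}\Bigr)^{1+t}\Bigr]\le2e^{t(1+t)\beta_{i+1}}.
\]
Equivalently,
\[
\EE\Bigl[1_{A_i}(E)\frac{R_0^2}{R_{n_{i+1}}^2}e^{-tx_{i+1}}\Bigr]\le2e^{t^2\beta_{i+1}}.
\]
Let $j=j(i)$. Since $\beta_{i+1}\le j$, Markov's inequality with $t=\pm\frac12j^{-1/3}$ yields
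\[
\EE\Bigl[1_{A_i\setminus A_{i+1}}(E)\frac{R_0^2}{R_{n_{i+1}}^2}\Bigr]\le4e^{-j^{1/3}/4}.
\]
Put $p_i=\EE[1_{A_i}(E)R_0^2/R_{n_i}^2]$, so that $p_0=1$ and $p_i\le2$. Lemma~\ref{Lblock}(c) with $t=0$ gives
\[
p_{i+1}\ge p_i-Cj^{-14}-4e^{-j^{1/3}/4}.
\]
There are fewer than $2j^{12}$ blocks of level $j$. So if $j_0$ is large, $p_i\ge1-\eps$ for all $i$ and all $E\in\cE$. We integrate against $d\mu_0=dE/(\pi R_0^2)$ and use Lemma~\ref{Lcar} to get
\[
\EE\,\mu_{n_i}(A_i)\ge(1-\eps)\mu_0(\cE).
\]
The sets $A_l$ are closed and decreasing, and $\mu_{n_i}\to\mu$ weakly. Hence
\[
\mu(K)=\lim_{l\to\infty}\mu(A_l)\ge\limsup_{i\to\infty}\mu_{n_i}(A_i).
\]
Since $\mu_{n_i}(A_i)\le1$, Fatou's lemma gives $\EE\mu(K)\ge(1-\eps)\mu_0(\cE)$. We fix an outcome for which (i) holds.

\emph{Step 4: the dimension.} Let $E\in K$. By \eqref{beta}, the definition of $A_i$ and Lemma~\ref{Lblock}(b), we have $R_n(E)^2=n^{d-1+o(1)}$. Only $O(\log^{13}n)$ of the $n_i$ lie below $n$. So Lemma~\ref{Ldim} shows that the lower local dimension of $\mu$ is at least $d$ at every point of $K$. The mass distribution principle gives (iii).

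By (ii) and (iii), $\mu$ is singular and has no atoms on $K$. By (i) and (iii), $\dim_H\mu_\s\ge d$. Theorem~\ref{Tupper} gives $\dim_P\mu_\s\le d$.
\end{proof}

\begin{remark}
For the free Jacobi matrix, $\varrho$ is a function of $\theta$ on all of $(-2,2)\setminus\{0\}$. The proof then applies to $\cE=\{\delta\le|E|\le2-\delta\}$. So the singular continuous part can have mass arbitrarily close to $1$, although the absolutely continuous spectrum is $[-2,2]$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{Tcont}]
Let $E=k^2$ and $\varphi(x)=k^{-1/2}e^{ikx}$. For the solution with $u(0)=0$, $u'(0)=1$, put $Z=\bar\varphi u'-\bar\varphi'u$ and $R=|Z|$. Then $u=\im(Z\varphi)$ and $Z'=V\bar\varphi u$. We take $V=w_m$ on $(m-1,m]$, with $|w_m|\le1$. The matrix taking $Z(m-1)$ to $Z(m)$ lies in $SU(1,1)$ and has the form
\[
M_m=1+Y_m+O(w_m^2),\qquad Y_m=\frac{w_m}{2ik}\int_{m-1}^m\begin{pmatrix}1&-e^{-2ikx}\\ e^{2ikx}&-1\end{pmatrix}dx.
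\]
It obeys \eqref{cov} with $q=1$ and $\vartheta=k$. The diagonal entries of $Y_m$ are constant multiples of $w_m$. The entry $Y_m^{12}$ is $w_me^{-2ikm}$ times a constant of modulus $\varrho(E)=|\sin k|/(2k^2)$. This is all that the proof of Lemma~\ref{Lblock} used of \eqref{Xq}. The error $O(w_m^2)$ is allowed in Lemma~\ref{Lprod}, because \eqref{hoef} gives $w_m^2\le C\eta^2/T$.

The analogue of Lemma~\ref{Lcar} is the formula of \cite{Car83}: the potential $V1_{(0,n]}$ has spectral measure $dE/(\pi R(n)^2)$ on $(0,\infty)$, and these measures converge vaguely to $\mu$. Since $|V|\le1$, all of them obey $\int(1+x^2)^{-1}d\mu\le C$. This bound replaces $\mu(\R)=1$ in Lemma~\ref{Lcover} and in Step 3.

In the proofs of Lemmas~\ref{Lcover} and~\ref{Ldim}, take for $\psi$ the Weyl solution with $\psi(0)=1$, and put $m=\psi'(0)$. Again $\|\psi\|^2=\int|x-z|^{-2}d\mu=\im m/\im z$. Green's identity and variation of parameters apply with integrals in place of sums. Since $V$ is bounded, the $L^2$ norm of a solution over a unit interval controls that of its derivative. So both lemmas hold, and Steps 1--4 give (i)--(iii).
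\end{proof}

\section{Prescribed singular parts for CMV and Jacobi matrices}\label{Sinverse}

Let $d\omega$ be normalized arc length on $\partial\D$. Let $d\mu=w\,d\omega+d\mu_\s$ be a finite measure with square-summable Verblunsky coefficients and orthonormal polynomials $p_n$. Put $\Pi_n=\prod_{k\ge n}(1-|\alpha_k|^2)$. Szeg\H o's theorem \cite[Chapter 2]{Sim05} gives
\begin{equation}\label{szego}
\Pi_n=\exp\int\log(|p_n|^2w)\,d\omega=\frac{\exp\int\log w\,d\omega}{\min\{\int|P|^2d\mu:\deg P\le n,\ P(0)=1\}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Tinverse}]
Assume (ii). By \eqref{szego} and Jensen's inequality,
\[
\int|p_n|^2\,d\mu_\s=1-\int|p_n|^2w\,d\omega\le1-\Pi_n\le\sum_{k\ge n}|\alpha_k|^2.
\]
So $\mathcal K_n=\sum_{k<n}|p_k|^2$ obeys $\int\mathcal K_n\,d\mu_\s\le n^{d+o(1)}$. By the Borel--Cantelli lemma, $\mathcal K_{2^j}(z)\le2^{j(d+o(1))}$ for $\mu_\s$-a.e.\ $z$.

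For $z\in\partial\D$, the polynomial $P_z(\zeta)=n^{-1}\sum_{k<n}(\zeta\bar z)^k$ equals $1$ at $z$. Hence $1/\mathcal K_n(z)\le\int|P_z|^2d\mu$. Summing over a $1/n$-separated set shows that $\{\mathcal K_n\le\Lambda\}$ is covered by $C\Lambda$ arcs of length $1/n$. As in the proof of Theorem~\ref{Tupper}, this gives (i).

Conversely, assume (i). For each $l$ there is a closed set $F_l$ of upper box dimension at most $d+1/l$ with $\nu(\partial\D\setminus F_l)\le2^{-l}$. The compact sets $K_j=\bigcap_{l\ge j}F_l$ increase, their union carries $\nu$, and each has upper box dimension at most $d$.

Fix $\psi\in C_c^\infty((-1,1))$ with $0\le\psi\le1$ and $\psi(0)=1$. Let $\Psi_n$ be the kernel on $\partial\D$ with Fourier coefficients $\psi(k/n)$. It is bounded in $L^1$, and its $L^1$ mass at distance more than $t$ from $1$ is $O((nt)^{-A})$ for every $A$. So we can choose $t_n=n^{-1+o(1)}$ such that this mass is $O(1/n)$ for $t=t_n$.

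Next choose $j(n)\to\infty$ so slowly that the $t_n$-neighborhood $U_n$ of $K_{j(n)}$ obeys $\omega(U_n)\le n^{d-1+o(1)}$. Finally choose a bounded function $f>0$, constant on each $K_{j+1}\setminus K_j$, and so small there that
\[
\int_{\partial\D\setminus K_{j(n)}}f\,d\nu=O(1/n).
\]
Let $d\mu=d\omega+f\,d\nu$. Normalizing $\mu$ does not change its Verblunsky coefficients.

Let $h$ be the outer function with $|h|=1/n$ on $U_n$, $|h|=1$ elsewhere, and $h(0)>0$. Then $P=h*\Psi_n$ is a polynomial of degree at most $n$, and
\[
P(0)=n^{-\omega(U_n)},\qquad\int|P|^2d\omega\le1,\qquad\|P\|_\infty\le C,\qquad|P|\le C/n\ \text{ on }K_{j(n)}.
\]
Hence $\int|P|^2d\mu\le1+C/n$. By \eqref{szego},
\[
\sum_{k\ge n}|\alpha_k|^2\le-\log\Pi_n\le2\omega(U_n)\log n+C/n\le n^{d-1+o(1)}.
\]
This proves (ii).

For Jacobi matrices, necessity follows from Theorem~\ref{Tupper} applied with every $s<1-d$. For sufficiency, lift $\nu$ by $x=z+1/z$ to a conjugation-invariant measure on $\partial\D$; this preserves packing dimension. Carry out the construction with invariant sets $F_l$ and an invariant $f$, and push $\mu$ forward to $[-2,2]$. By the Geronimus relations \cite[Section 13.1]{Sim05}, the resulting Jacobi coefficients obey $|\tilde a_n-1|+|\tilde b_n|\le C\sum_{k=2n-4}^{2n-1}|\alpha_k|$ for $n\ge2$.
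\end{proof}

\section{Random decaying perturbations of periodic Jacobi matrices}\label{Srandom}

We now prove Theorem~\ref{Trandom}. Fix an integer $p\ge2$ with $(p+1)\gamma>1$, and let
\[
\mathcal R=\{E\in\cB:e^{2il\vartheta(E)}=1\text{ for some }1\le l\le p\}.
\]
This is a finite set. Let $\cE\subset\cB\setminus\mathcal R$, and let $\mathcal F_n$ be the $\sigma$-algebra generated by $\xi_1,\dots,\xi_n$.

The next lemma says that $R_n^{-2}$ is a martingale up to bounded factors. Its proof uses a formal weak-disorder expansion of the kind described in \cite{PF92}.

\begin{lemma}\label{Lmart}
For $0\le m\le n$, $E\in\cE$ and $|t|\le1$,
\begin{align}
\EE\bigl[R_m^2/R_n^2\mid\mathcal F_m\bigr]&\le C,\label{m1}\\
\EE\bigl[(R_m^2/R_n^2)^{1+t}\mid\mathcal F_m\bigr]&\le C\exp\Bigl(2t(1+t)\kappa(E)(s_n-s_m)+C\sum_{m<k\le n}k^{-3\gamma}\Bigr).\label{m2}
\end{align}
\end{lemma}

\begin{proof}
The ratios $R_{k+1}/R_k$ are bounded above and below. We may therefore assume that $m$ and $n$ are large multiples of $q$. Consider the random matrix
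\[
W=D(1+\lambda\xi_qX_q)\cdots(1+\lambda\xi_1X_1).
\]
By \eqref{cov}, the variable $e^{il\vartheta}Z_{ql}$ evolves from $l$ to $l+1$ by an independent copy of $W$ with $\lambda=(ql)^{-\gamma}$, up to an error $O(l^{-1-\gamma})$ in the matrix.

Let $W$ act on $\zeta=\overline Z/Z\in\partial\D$ by the associated M\"obius map. Then $|W'(\zeta)|=|Z|^2/|Z_+|^2$. Define
\[
(\mathcal L_{\lambda,t}h)(\zeta)=\EE\bigl[|W'(\zeta)|^{1+t}h(W(\zeta))\bigr],
\]
and let $\mathcal L_k$ be the coefficient of $\lambda^k$ in its Taylor expansion. The operator $\mathcal L_0$ is the rotation $h(\zeta)\mapsto h(e^{-2i\vartheta}\zeta)$. Since $E\notin\mathcal R$, the operator $1-\mathcal L_0$ is invertible on trigonometric polynomials of mean zero and degree at most $p$. Since $W^{12}=O(\lambda)$, the operator $\mathcal L_k$ raises the degree by at most $k$. Since $\EE\xi_1=0$, we have $\mathcal L_1=0$.

First let $t=0$. By a change of variables, $\mathcal L_{\lambda,0}$ preserves the mean over $\partial\D$. So $\mathcal L_kh$ has mean zero for every $k\ge1$ and every $h$. Starting from $h_0=1$, we can therefore solve
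\[
(1-\mathcal L_0)h_k=\sum_{l=1}^k\mathcal L_lh_{k-l},\qquad1\le k\le p,
\]
with trigonometric polynomials $h_k$ of degree at most $k$. The function $h^\lambda=\sum_{k\le p}\lambda^kh_k$ obeys
\[
h^\lambda=1+O(\lambda),\qquad\mathcal L_{\lambda,0}h^\lambda=(1+O(\lambda^{p+1}))h^\lambda.
\]
Let $H_l$ be $R_{ql}^{-2}h^{\lambda}(\zeta)$, with $\lambda=(ql)^{-\gamma}$ and $\zeta$ the value at step $l$. Then
\[
\EE[H_{l+1}\mid\mathcal F_{ql}]=H_l\bigl(1+O(l^{-(p+1)\gamma}+l^{-1-\gamma})\bigr).
\]
The errors are summable, which proves \eqref{m1}.

For general $t$, \eqref{expand} and \eqref{X} show that $\mathcal L_21$ has mean
\[
t(1+t)\frac{\sigma^2}4\sum_{k=1}^q|\varphi(k)|^4=2qt(1+t)\kappa(E).
\]
Solve $(1-\mathcal L_0)h_2=\mathcal L_21-2qt(1+t)\kappa$. Then $h=1+\lambda^2h_2$ obeys
\[
\mathcal L_{\lambda,t}h=\bigl(1+2qt(1+t)\kappa\lambda^2+O(\lambda^3)\bigr)h.
\]
The same iteration proves \eqref{m2}.
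\end{proof}

This lemma provides a substitute for spectral averaging.

\begin{lemma}\label{Lavg}
Let $F\ge0$ be a jointly measurable function of $\xi_1,\dots,\xi_n$ and $E$, vanishing for $E$ outside the interior of $\cE$. Then
\[
\EE\int F\,d\mu\le C\int\EE\bigl[FR_n^{-2}\bigr]\,dE,
\]
with $C$ independent of $n$ and $F$.
\end{lemma}

\begin{proof}
Let $F=Gf(E)$, where $G\ge0$ is bounded and $\mathcal F_n$-measurable and $f\ge0$ is continuous. By Lemma~\ref{Lcar}, the left side is $\lim_{N\to\infty}\pi^{-1}\int\EE[FR_N^{-2}]\,dE$. Now apply \eqref{m1}. The general case follows by a monotone class argument.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Trandom}]
It suffices to work in the interior of an arbitrary $\cE\subset\cB\setminus\mathcal R$. Fix a small $\eps>0$. We combine Lemma~\ref{Lavg} with \eqref{m2} for $m=0$ and $t=\pm c\eps$. Since $\sum_{k\le n}k^{-3\gamma}=o(s_n)$, Markov's inequality gives, for large $n$,
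\begin{equation}\label{ld}
\EE\,\mu\bigl\{E\in\operatorname{int}\cE:|\log R_n^2+2\kappa(E)s_n|\ge\eps s_n\bigr\}\le e^{-c\eps^2s_n}.
\end{equation}

Let $\gamma<1/2$. Then \eqref{ld} is summable in $n$, and the Borel--Cantelli lemma proves \eqref{rate}. So almost surely, $u(\cdot,E)\in\ell^2$ for $\mu$-a.e.\ $E\in\cB\setminus\mathcal R$. Since $\mathcal R$ is finite, $\mu$ is pure point. For $m\le n$, Lemma~\ref{Lavg} and \eqref{m2} with $t=-1/2$ give
\[
\EE\int_{\operatorname{int}\cE}|u(m)u(n)|\,d\mu\le C\int_\cE\EE\bigl[R_m/R_n\bigr]\,dE\le Ce^{-c(s_n-s_m)}.
\]
Applied to a slightly larger interval, this proves (i).

Now let $\gamma=1/2$. Divide $(2^j,2^{j+1}]$ into $L_j$ equal intervals, with $L_j$ as in Section~\ref{Smain}, and let $n_i$ be the sequence of all their endpoints. By Floquet periodicity, the entries of $\sum_{n\in I}b_n'X_n$ are linear combinations, with bounded coefficients, of boundedly many sums $\sum_{n\in I}b_n'e^{in\theta}$. We apply \eqref{hoef} with $\lambda=2^{-j/2}$, and then Lemma~\ref{Lprod} with $\eta=CjL_j^{-1/2}$. Almost surely, for all large $i$ and all $E\in\cE$,
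\[
\|M_n\cdots M_{n_i+1}\|\le2\qquad\text{for }n_i<n\le n_{i+1}.
\]
The bound \eqref{ld} is summable along the sequence $n_i$. So \eqref{rate} holds in this case too, and it reads $R_n^2=n^{-2\kappa(E)+o(1)}$.

Where $\kappa>1/2$, this gives $u(\cdot,E)\in\ell^2$, so $\mu$ is pure point there. Where $\kappa<1/2$, Lemma~\ref{Ldim} shows that the lower local dimension of $\mu$ is at least $1-2\kappa(E)$ at $\mu$-a.e.\ $E$.

Finally, let $I\subset\{\kappa<1/2\}\setminus\mathcal R$ be a compact interval. By \eqref{rate} and Lemma~\ref{Lcover}, $\mu$ is carried on $I$ by a set of packing dimension at most $1-2\min_I\kappa<1$. Hence $\mu$ is singular on $I$, and its upper local dimension is at most $1-2\min_I\kappa$ at $\mu$-a.e.\ point of $I$. Taking $I$ small and using the continuity of $\kappa$ completes the proof of (ii).
\end{proof}

\begin{thebibliography}{Rem00b}

\bibitem[Car83]{Car83} R. Carmona, One-dimensional Schr\"odinger operators with random or deterministic potentials: new spectral types, \emph{J. Funct. Anal.} 51 (1983), 229--258.

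\bibitem[CKM87]{CKM87} R. Carmona, A. Klein, F. Martinelli, Anderson localization for Bernoulli and other singular potentials, \emph{Comm. Math. Phys.} 108 (1987), 41--66.

\bibitem[CK98]{CK98} M. Christ, A. Kiselev, Absolutely continuous spectrum for one-dimensional Schr\"odinger operators with slowly decaying potentials: some optimal results, \emph{J. Amer. Math. Soc.} 11 (1998), 771--797.

\bibitem[CK01]{CK01} M. Christ, A. Kiselev, WKB and spectral analysis of one-dimensional Schr\"odinger operators with slowly varying potentials, \emph{Comm. Math. Phys.} 218 (2001), 245--262.

\bibitem[CLL26]{CLL26} J. Chu, W. Liu, K. Lyu, Optimal bounds for embedded eigenvalues of one-dimensional discrete Schr\"odinger operators with decaying potentials, arXiv:2609.03224.

\bibitem[DK99]{DK99} P. Deift, R. Killip, On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials, \emph{Comm. Math. Phys.} 203 (1999), 341--347.

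\bibitem[DSS85]{DSS85} F. Delyon, B. Simon, B. Souillard, From power pure point to continuous spectrum in disordered systems, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 42 (1985), 283--309.

\bibitem[Den03]{Den03} S. Denisov, On the coexistence of absolutely continuous and singular continuous components of the spectral measure for some Sturm--Liouville operators with square summable potential, \emph{J. Differential Equations} 191 (2003), 90--104.

\bibitem[DKi07]{DKi07} S. Denisov, A. Kiselev, Spectral properties of Schr\"odinger operators with decaying potentials, \emph{Proc. Sympos. Pure Math.} 76, Part 2, Amer. Math. Soc., 2007, 565--589.

\bibitem[DKu05]{DKu05} S. Denisov, S. Kupin, On the singular spectrum of Schr\"odinger operators with decaying potential, \emph{Trans. Amer. Math. Soc.} 357 (2005), 1525--1544.

\bibitem[JL99]{JL99} S. Jitomirskaya, Y. Last, Power-law subordinacy and singular spectra. I. Half-line operators, \emph{Acta Math.} 183 (1999), 171--189.

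\bibitem[KP76]{KP76} J.-P. Kahane, J. Peyri\`ere, Sur certaines martingales de Benoit Mandelbrot, \emph{Adv. Math.} 22 (1976), 131--145.

\bibitem[Kil02]{Kil02} R. Killip, Perturbations of one-dimensional Schr\"odinger operators preserving the absolutely continuous spectrum, \emph{Int. Math. Res. Not.} 2002, 2029--2061.

\bibitem[KS03]{KS03} R. Killip, B. Simon, Sum rules for Jacobi matrices and their applications to spectral theory, \emph{Ann. of Math.} 158 (2003), 253--321.

\bibitem[Kis05]{Kis05} A. Kiselev, Imbedded singular continuous spectrum for Schr\"odinger operators, \emph{J. Amer. Math. Soc.} 18 (2005), 571--603.

\bibitem[KLS98]{KLS98} A. Kiselev, Y. Last, B. Simon, Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators, \emph{Comm. Math. Phys.} 194 (1998), 1--45.

\bibitem[KRS99]{KRS99} A. Kiselev, C. Remling, B. Simon, Effective perturbation methods for one-dimensional Schr\"odinger operators, \emph{J. Differential Equations} 151 (1999), 290--312.

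\bibitem[KU88]{KU88} S. Kotani, N. Ushiroya, One-dimensional Schr\"odinger operators with random decaying potentials, \emph{Comm. Math. Phys.} 115 (1988), 247--266.

\bibitem[KR01]{KR01} T. Kriecherbauer, C. Remling, Finite gap potentials and WKB asymptotics for one-dimensional Schr\"odinger operators, \emph{Comm. Math. Phys.} 223 (2001), 409--435.

\bibitem[LO16]{LO16} M. Lukic, D. C. Ong, Generalized Pr\"ufer variables for perturbations of Jacobi and CMV matrices, \emph{J. Math. Anal. Appl.} 444 (2016), 1490--1514.

\bibitem[Nab86]{Nab86} S. Naboko, Dense point spectra of Schr\"odinger and Dirac operators, \emph{Theoret. and Math. Phys.} 68 (1986), 646--653.

\bibitem[PF92]{PF92} L. Pastur, A. Figotin, \emph{Spectra of Random and Almost-Periodic Operators}, Springer, 1992.

\bibitem[Pea78]{Pea78} D. B. Pearson, Singular continuous measures in scattering theory, \emph{Comm. Math. Phys.} 60 (1978), 13--36.

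\bibitem[Rem98]{Rem98} C. Remling, The absolutely continuous spectrum of one-dimensional Schr\"odinger operators with decaying potentials, \emph{Comm. Math. Phys.} 193 (1998), 151--170.

\bibitem[Rem00a]{Rem00a} C. Remling, Bounds on embedded singular spectrum for one-dimensional Schr\"odinger operators, \emph{Proc. Amer. Math. Soc.} 128 (2000), 161--171.

\bibitem[Rem00b]{Rem00b} C. Remling, Schr\"odinger operators with decaying potentials: some counterexamples, \emph{Duke Math. J.} 105 (2000), 463--496.

\bibitem[Sim82]{Sim82} B. Simon, Some Jacobi matrices with decaying potential and dense point spectrum, \emph{Comm. Math. Phys.} 87 (1982), 253--258.

\bibitem[Sim97]{Sim97} B. Simon, Some Schr\"odinger operators with dense point spectrum, \emph{Proc. Amer. Math. Soc.} 125 (1997), 203--208.

\bibitem[Sim05]{Sim05} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle, Parts 1 and 2}, Amer. Math. Soc., 2005.

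\bibitem[You36]{You36} L. C. Young, An inequality of the H\"older type, connected with Stieltjes integration, \emph{Acta Math.} 67 (1936), 251--282.

\end{thebibliography}

\end{document}
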